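# The Chiral Breakup Length of the Fully Frustrated XY Model with Weak Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously how large a fully frustrated XY array with weak positional disorder can be and still be chirally ordered. For independent phase shifts of variance $\sigma^2$, at any fixed low temperature, uniform chiral order holds up to sizes $\exp(c\sigma^{-4/3})$ and fails beyond $\exp(C\sigma^{-4/3})$. If instead the islands are randomly displaced, order survives at least up to $\exp(c\sigma^{-8/3})$ when $T\ln(1/T)\le\sigma^2$, so the two usual models of positional disorder are not equivalent. With weak disorder in the couplings alone, order survives at all sizes.

---

The fully frustrated XY (FFXY) model describes a square Josephson-junction array with half a flux quantum per plaquette [1]. Its two vortex checkerboards are distinguished by the sign of the staggered chirality. For the clean model, low-temperature order of this Ising-like variable has been obtained by reflection positivity [2], a method that quenched disorder makes unavailable.

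The effect of positional disorder has been disputed. Granato and Kosterlitz [3] argued that it acts on the chirality as a random bond. Cataudella [4] simulated independent random phase shifts and, from crossings of Binder's cumulant, inferred a chiral transition with $\nu\simeq1.7$. Gupta and Teitel [5] then gave an Imry–Ma argument and numerical evidence that such shifts act as a random field. They interpreted the transition of Ref. [4] as a crossover below a breakup length, which they fitted by $e^{C/\sigma^2}$, by $e^{C/\sigma}$ and, best, by a power $\sigma^{-2.9}$.

Rigorous rounding theorems for random-field systems [6,7] give no lower bound on such a length. The sharp scale $\exp(\sigma^{-4/3})$ is known for the random-field Ising model [8,9]. Those proofs do not apply to the FFXY model, where domain walls carry fractional vortices and interact through gapless spin waves. To our knowledge, order in the disordered FFXY model has not been proved on any scale that diverges as $\sigma\to0$.

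Our purpose is to establish the breakup scale for the cosine Hamiltonian itself. The main step is a Peierls estimate that requires no control of vortices or spin waves: we remove a domain wall by inserting whatever vortices are needed, and show that they cost less than the wall.

We work on an $L\times L$ torus, with $L$ even and

$$H=-\sum_e J_e\cos(\phi_e-a_e),\qquad \phi_e=\theta_i-\theta_j-A^0_e .\tag{1}$$

Here $A^0_e=\pi$ on the vertical bonds of alternate columns and $A^0_e=0$ elsewhere. Each bond $e=(i\to j)$ is oriented counterclockwise around the even plaquette that it borders. The four $\phi_e$ of any plaquette then add up to $\pi$ modulo $2\pi$. We consider two kinds of disorder.

*Independent shifts.* Here $a_e=\sigma f(\eta_e)$, where the $\eta_e$ are independent standard Gaussians and $f$ is odd and Lipschitz with $\mathbb E f^2=1$. This includes the uniform law of Ref. [4] and the Gaussian law of Ref. [5]. The $J_e$ are arbitrary fixed numbers close to 1.

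*Displaced islands.* Here $J_e=1$ and site $i$ is moved by $u_i=\sigma f(\eta_i)$, where the $\eta_i$ are independent standard Gaussian vectors and $f:\mathbb R^2\to\mathbb R^2$ is bounded and Lipschitz. In the plane, a uniform field gives $A_{ij}=\frac\pi2(i+u_i)\times(j+u_j)$. Up to a gauge transformation this means

$$a_e=\tfrac\pi2\left[(u_i+u_j)\times\hat e+u_i\times u_j\right],\qquad \hat e=j-i,\tag{2}$$

which we take as the definition on the torus.

The staggered chirality of a plaquette, the staggered magnetization and Binder's cumulant are

$$\mu_p=\frac1{\sqrt8}\sum_{e\in p}\sin(\phi_e-a_e),\qquad M=\frac1{L^2}\Big|\sum_p\mu_p\Big|,\qquad U=1-\frac{\langle M^4\rangle}{3\langle M^2\rangle^2}.$$

Put $b=\lfloor\sqrt L\rfloor$, and let $M_Q$ be the average of $\mu_p$ over a $b\times b$ square $Q$. *Uniform chiral order* is the event

$$\mathcal O_\epsilon=\{M_Q\ge1-\epsilon\ \text{for all }Q\}\ \cup\ \{M_Q\le-1+\epsilon\ \text{for all }Q\}.$$

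We write $P_T$ for the Gibbs measure of a given sample. At $T=0$ it denotes any measure on the ground states.

**Theorem 1 (independent shifts).** *For every sufficiently small $\epsilon>0$ there are positive constants $c_1,C_1,\epsilon_0,T_0,L_0$ such that the following holds for $\sigma\le\epsilon_0$, $|J_e-1|\le\epsilon_0$ and $L\ge L_0$.*

*(a) If $0\le T\le T_0$ and $\ln L\le c_1\sigma^{-4/3}$, then $P_T(\mathcal O_\epsilon)\ge1-1/L$ with probability at least $1-e^{-c_1/\sigma^2}$ over the disorder.*

*(b) If $T\ge0$ and $\ln L\ge C_1\sigma^{-4/3}$, then $P_T(\mathcal O_\epsilon)\le2e^{-b/T}$ with probability at least $1-1/L$ over the disorder.*

**Theorem 2 (displaced islands).** *Let $\kappa^2=\sigma^2+T\ln(1/T)$. For suitable constants as above, the conclusion of Theorem 1(a) holds whenever $\sigma\le\epsilon_0$, $0\le T\le T_0$, $L\ge L_0$ and*

$$\ln L\le c_1(\sigma\kappa)^{-4/3}.$$

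In the ordered regimes, $\langle M\rangle=1-O(\epsilon+1/L)$ and $U=2/3-O(\epsilon+1/L)$. At $\sigma=0$, Theorem 1(a) gives chiral long-range order for every choice of couplings close to 1. Below, $c$ and $C$ denote positive constants that depend at most on $f$.

We begin with the clean energy. For $a=0$ and $J=1$, $H$ equals a constant plus

$$W=\sum_pw_p,\qquad w_p=\sqrt2-\tfrac12\sum_{e\in p}\cos\phi_e .$$

With $\beta=\phi_1+\phi_2$, the four cosines sum to at most $2|\cos(\beta/2)|+2|\sin(\beta/2)|\le2\sqrt2$. Equality holds only if all four angles are $\pi/4$ or all are $-\pi/4$. Both minima of $w_p$ are nondegenerate. Measuring distances on the circle, we therefore have

$$c\min_{s=\pm}\sum_{e\in p}|\phi_e-s\pi/4|^2\le w_p\le C\min_{s=\pm}\sum_{e\in p}|\phi_e-s\pi/4|^2.\tag{3}$$

Let $\mu_p^0$ be $\mu_p$ evaluated at $a=0$. Applying (3) to the angles $\pm\phi_e-\pi/2$ gives

$$1\mp\mu^0_p\ge c\sum_{e\in p}(\sin\phi_e\mp2^{-1/2})^2.\tag{4}$$

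Fix a ground state $\theta^*$ with all $\phi_e=\pi/4$. The map $\theta\to-\theta$ reverses every $\phi_e$, so $-\theta^*$ is the opposite checkerboard.

Call a plaquette *$s$-regular* if its four angles satisfy $|\phi_e-s\pi/4|<\pi/4$, and *irregular* if this holds for neither sign. Regular plaquettes sharing a bond have the same sign. By (3), irregular plaquettes have $w_p\ge w_0$ for a constant $w_0>0$.

Next we define contours, using $W$ only. Let each site own the plaquette to its upper right and the two bonds leaving it upward and rightward. Divide the torus into an $N\times N$ grid of rectangular *cells* with sides between $\ell$ and $2\ell$, where $\ell\le L^{1/4}$. Cells are *adjacent* if they share a side or a corner. For a set $X$ of cells, $|X|$ is their number and $w(X)$ is the sum of $w_p$ over the plaquettes they own.

Fix a small $\delta>0$. A cell $B$ is *hot* if $w(B)>\delta\ell$. It is *bad* if it is hot or adjacent to a hot cell, and *good* otherwise. A *contour* is a connected component of bad cells. Every union $\Gamma$ of contours contains at least $|\Gamma|/9$ hot cells, so

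$$w(\Gamma)\ge\delta\ell|\Gamma|/9.\tag{5}$$

The $3\times3$ block of cells centred on a good cell $B$ contains at most $n=9\delta\ell/w_0<\ell/2$ irregular plaquettes. Hence at most $n$ rows and $n$ columns of plaquettes in the block contain one. Each remaining row crosses each remaining column, so all of them have a common sign $s(B)$. Thus all but $n^2$ plaquettes of the block are $s(B)$-regular.

Adjacent good cells have the same sign, because their blocks share more than $2n^2$ plaquettes. We set $s(B)=+$ on bad cells, and write $s_i$ for the sign of the cell containing $i$. By (3) and the Cauchy–Schwarz inequality, every good cell satisfies

$$\sum_{p\in B}\left(1-s(B)\mu_p^0\right)\le C(\ell^{3/2}+\delta^2\ell^2)\le\epsilon\ell^2/4,\tag{6}$$

provided that $\delta$ is small and $\ell$ is large.

The *rim* of a union $\Gamma$ of contours consists of the cells outside $\Gamma$ that are adjacent to it. There are at most $8|\Gamma|$ of them, and all are good. Let $d_i$ be the distance of site $i$ from $\Gamma$ in the maximum norm, and let $d_p$ be its minimum over the corners of $p$.

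The following lemma brings the phases near $\Gamma$ exactly to a ground state. A related interpolation was used for zero-temperature wall energies on the triangular lattice [10].

**Lemma 1.** *Let $\delta$ be small and $\ell\ge\ell_0(\delta)$. For every $\theta$ and every union $\Gamma$ of its contours, there is a configuration $\theta^\sharp$ with $\theta^\sharp_i=s_i\theta^*_i$ for $d_i\le\ell/8$, with $\theta^\sharp_i=\theta_i$ for $d_i\ge3\ell/8$, and with*

$$\sum_{p:\,d_p\ge1}w_p(\theta^\sharp)\le W(\theta)-\tfrac12w(\Gamma).\tag{7}$$

*Proof.* Choose an integer $t\in[\ell/8,\ell/4]$ and a real $\alpha\in[-2\pi,0]$, independently and uniformly. Put $r=\lceil\ell^{1/4}\rceil$. Let $\psi_i$ be the representative of $s_i\theta_i-\theta^*_i$ in $[\alpha,\alpha+2\pi)$. Call a rim site *ordered* if its four plaquettes are $s_i$-regular. Define

$$\theta^\sharp_i=s_i(\theta^*_i+\chi_i\psi_i),\qquad
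\chi_i=\begin{cases}0,&d_i\le t,\\ \min\{1,(d_i-t)/r\},&d_i>t,\ i\text{ ordered},\\ 1,&\text{otherwise.}\end{cases}$$

Consider a plaquette with $d_p\ge1$. If $\chi=1$ at all its corners, its energy is unchanged. Otherwise it lies in the rim, and $s_i$ is constant on it. If $\chi=0$ at all its corners, its new energy is zero.

We call the remaining plaquettes *affected*. They satisfy $t\le d_p<t+r$, which has probability at most $Cr/\ell$ for a given $p$. We bound their expected new energy in one rim cell $B$, distinguishing three types.

1. *All corners are ordered.* By (3), along each bond of $p$ the circle distance between $\psi_i$ and $\psi_j$ is at most $C\sqrt{w_p}$. The cut $\alpha$ falls on the short arc between them with probability at most $C\sqrt{w_p}$. Also $|\chi_i-\chi_j|\le1/r$ and $|\psi_i|\le2\pi$. The upper bound in (3) then gives $\mathbb E_\alpha w_p(\theta^\sharp)\le C(r^{-2}+\sqrt{w_p})$. Since $\sum_{p\in B}\sqrt{w_p}\le2\ell^{3/2}$, these plaquettes contribute at most $C(r/\ell)(\ell^2/r^2+\ell^{3/2})\le C\ell^{3/4}$.

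2. *Some corners, but not all, are ordered.* Then $p$ is $s(B)$-regular and one of its eight neighbours is not, so one of the eight is irregular. There are at most $8n$ such plaquettes, each of bounded energy. They contribute at most $Cnr/\ell\le C\ell^{1/4}$.

3. *No corner is ordered.* There are at most $4n^2$ such plaquettes, and each is affected only if $t=d_p$. They contribute at most $Cn^2/\ell\le C\delta^2\ell$.

For some $(t,\alpha)$ the total increase is therefore at most $C(\ell^{3/4}+\delta^2\ell)|\Gamma|$. By (5), this is below $w(\Gamma)/2$ for small $\delta$ and large $\ell$. The plaquettes owned by $\Gamma$ are omitted from the left side of (7), which proves the lemma. ∎

The cut in this construction is what inserts the vortices. No assumption was made about the winding of the phase around $\Gamma$. From now on $\delta$ and $\ell_0$ are fixed so that (6) and Lemma 1 hold for all $\ell\ge\ell_0$.

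We must still decide which region to reverse. Call a contour *small* if it has at most $k_0=\lceil4\ln L\rceil$ cells, and *large* otherwise. Call a union $\Gamma$ of contours *admissible* if it contains all the large contours or none of them. For adjacent cells, put

$$g_\Gamma(B,B')=\begin{cases}s(B)s(B'),&B\text{ or }B'\text{ in }\Gamma,\\ 1,&\text{otherwise.}\end{cases}$$

We claim that for admissible $\Gamma$ there is a sign function $\tau$ with $g_\Gamma(B,B')=\tau(B)\tau(B')$.

Because adjacent good cells have equal signs, the product of $g_\Gamma$ around three mutually adjacent cells is 1. A small contour $\gamma$ misses some row and some column of cells, so the product of $g_\gamma$ around both cycles of the torus is 1 too. Hence $\tau_\gamma$ exists, and it can be taken equal to 1 outside the bounding rectangle of $\gamma$. For the union of all contours we can take $\tau=s$. The claim follows because $g_\Gamma=\prod_{\gamma\subset\Gamma}g_\gamma$ and $g_\gamma^2=1$.

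Choose the overall sign of $\tau$ so that $D=\{\tau=-1\}$ contains at most half of the cells. Its perimeter, counted in cell sides, satisfies $|\partial D|\le4|\Gamma|$. The set $D$ is determined by $\Gamma$ and the signs on its rim.

To control the disorder inside $D$ we follow Ding and Zhuang [9] and transform it together with the phases. We use two known results.

The first is due to Ding and Wirth [8], with an upper bound going back to Leighton–Shor and Talagrand. For independent standard Gaussians $h_x$ in a large $N\times N$ box,

$$c(\ln N)^{3/4}\le\mathbb E\max_{D\ne\emptyset}\frac{\sum_{x\in D}h_x}{|\partial D|}\le C(\ln N)^{3/4}.\tag{8}$$

Their bounds for connected sets extend to all sets, because perimeters add over components.

The second is the comparison theorem of generic chaining [11]. Let $X$ be a centred Gaussian process on a finite index set, with canonical metric $\mathsf d$. Suppose that $\mathrm{Prob}(|Y_D-Y_{D'}|>\zeta)\le2e^{-\zeta^2/2\mathsf d(D,D')^2}$ for all $\zeta>0$. Then, for $z\ge1$,

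$$\sup|Y_D-Y_{D'}|\le C\left(\mathbb E\sup X+z\,\mathrm{diam}\,\mathsf d\right)$$

with probability at least $1-2e^{-z^2}$.

**Lemma 2.** *Let $Y_D$ be indexed by the subsets of an $N\times N$ box, or by the subsets of an $N\times N$ torus with $|D|\le N^2/2$. Suppose that $Y_\emptyset=0$ and*

$$\mathrm{Prob}(|Y_D-Y_{D'}|>\zeta)\le2\exp\!\left(-\frac{\zeta^2}{2\lambda^2|D\triangle D'|}\right).\tag{9}$$

*If $z\ge(\ln N)^{3/4}$, then $|Y_D|\le C\lambda z|\partial D|$ for all $D$, with probability at least $1-Ce^{-z^2/2}$.*

*Proof.* In a box, compare $Y_D$ with $X_D=\lambda\sum_{x\in D}h_x$ on the class $|\partial D|\le2^k$. By (8), $\mathbb E\sup X\le C\lambda2^k(\ln N)^{3/4}$. The diameter is at most $\lambda2^k$, since $|D|\le|\partial D|^2/16$. A union bound over the $O(\ln N)$ values of $k$ gives the result.

Cutting the torus into a box multiplies perimeters by at most 5. Indeed, if $D$ contains no full row or column, each row or column that meets $D$ already contributes two boundary sides. Otherwise $|\partial D|\ge N$, while the cut adds at most $4N$. ∎

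We can now prove that order persists. Let $F=-T\ln\int e^{-H/T}d\theta$, with normalized measure $d\theta$, and let $F=\min H$ at $T=0$. Moving each phase in a set $V$ by at most $T\le1$ from a minimizer shows that

$$\int e^{-H/T}d\theta_V\ge(T/C)^{|V|}\exp\Big(-\min_{\theta_V}H/T\Big).\tag{10}$$

*Proof of Theorem 1(a).* Take $\ell=\ell_0$. Let $a^D$ be obtained by reversing the sign of $a_e$ on the bonds owned by $D$.

Condition on the shifts outside $D\triangle D'$. By symmetry, $F(a^D)-F(a^{D'})$ has conditional mean zero. Since $|\partial F/\partial a_e|\le2$, Gaussian concentration gives (9) for $Y_D=F(a^D)-F(a)$, with $\lambda=C\sigma\ell$. Apply Lemma 2 with $z=c\delta/\sigma$, which is permitted when $\ln L\le c_1\sigma^{-4/3}$ and $c_1$ is small. With probability at least $1-e^{-c_1/\sigma^2}$ we then have

$$|Y_D|\le\delta\ell|\partial D|/288\quad\text{for all }D\tag{11}$$

and, by a union bound over the bonds, $\max|a_e|\le\min\{c\delta/\ell,\epsilon/4\}$. Fix such a sample.

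Let $\Gamma$ be admissible for $\theta$, and put $\theta'_i=\tau_i\theta^\sharp_i$. On a plaquette with $d_p=0$ the product $\tau s$ is constant, so $w_p(\theta')=0$. On every other plaquette $\tau$ is constant. Thus (7) gives

$$W(\theta')\le W(\theta)-w(\Gamma)/2.\tag{12}$$

Let $V=\{i:d_i\le\ell/2\}$, so that $|V|\le9\ell^2|\Gamma|$. Up to a constant,

$$H-W=\sum_e\left[\cos\phi_e-J_e\cos(\phi_e-a_e)\right].$$

Under $(\theta,a)\to(\theta',a^D)$ the terms of bonds not meeting $V$ are unchanged. Each of the others has modulus at most $|a_e|+|J_e-1|$, so for small $\epsilon_0$ their total change is at most $w(\Gamma)/4$. By (5) and (12),

$$H(\theta';a^D)\le H(\theta;a)-\delta\ell|\Gamma|/36.\tag{13}$$

Fix $\Gamma$ and the rim signs, for which there are at most $2^{8|\Gamma|}$ choices. Outside $V$ we have $\theta'=\tau\theta$, a measure-preserving image of $\theta$. Bound the left side of (13) from below by its minimum over the phases in $V$, and use (10). The Gibbs probability of the chosen data is then at most

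$$(C/T)^{|V|}\,e^{-\delta\ell|\Gamma|/36T}\,e^{[F(a)-F(a^D)]/T}.$$

With (11), we obtain the Peierls estimate

$$P_T(\Gamma\text{ is an admissible union of contours})\le q^{|\Gamma|},\qquad q=2^8(C/T)^{9\ell^2}e^{-\delta\ell/72T}.\tag{14}$$

The number $q$ is as small as we please for small $T_0$. At $T=0$, (11) and (13) show directly that a ground state has no contour, so (14) holds with $q=0$.

At most $C^k$ connected sets of $k$ cells contain a given cell. Applying (14) to the union of all large contours, the probability that one exists is at most

$$\exp\Big[N^2\sum_{k>k_0}(Cq)^k\Big]-1\le CL^{-2}.$$

For a square $Q$, let $X_Q=\sum|\gamma|^2$, summed over the small contours whose bounding rectangles meet $Q$. Expand $e^{X_Q/k_0}$ as a product over possible contours. Using (14), $e^x-1\le xe^x$ and $|\gamma|^2/k_0\le|\gamma|$, we get

$$\langle e^{X_Q/k_0}\rangle\le\exp\Big[\frac1{k_0}\sum_\gamma(eq)^{|\gamma|}|\gamma|^2\Big]\le\exp\Big[\frac{Cq\,b^2}{\ell^2k_0}\Big].$$

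Since $\ell\le L^{1/4}$, the probability that $X_Q>\epsilon b^2/64\ell^2$ is at most $\exp(-c\epsilon\sqrt L/\ln L)$. So with Gibbs probability at least $1-1/L$, there is no large contour and the bounding rectangles cover at most a fraction $\epsilon/16$ of each $Q$.

On that event $s=s_0\prod_\gamma\tau_\gamma$ for a constant sign $s_0$. All cells outside the rectangles are therefore good and have sign $s_0$. By (6), the average of $s_0\mu_p^0$ over $Q$ is at least

$$1-\epsilon/4-\epsilon/8-16\ell/b\ge1-\epsilon/2.$$

Finally $|\mu_p-\mu_p^0|\le\sqrt2\max|a_e|\le\epsilon/2$, so $\mathcal O_\epsilon$ holds. ∎

For the converse we show that reversing a suitable region lowers the free energy of the uniformly ordered configurations.

*Proof of Theorem 1(b).* Now let $N=\lfloor\sqrt b\rfloor$, and fix an $N\times N$ array of contiguous, disjoint $b\times b$ squares. Sets $D$ consist of squares of this array, and $e\in Q$ means that $Q$ owns $e$. Define

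$$\mathcal A=\Big\{a:\sum_{e\in Q}a_e^2\le\epsilon^2b^2\ \text{for all }Q\text{ in the array}\Big\},$$

$$K_\pm=\Big\{\theta:\sum_{e\in Q}(\sin\phi_e\mp2^{-1/2})^2\le C_2\epsilon b^2\ \text{for all }Q\text{ in the array}\Big\}.$$

For $\sigma\le\epsilon/2$, Gaussian concentration gives $a\in\mathcal A$ with probability at least $1-N^2e^{-cb^2}$. For $a\in\mathcal A$ and large $L$, (4) implies $\mathcal O_\epsilon\subset K_+\cup K_-$ with an absolute constant $C_2$. By symmetry it suffices to treat $K_+$.

Let $F_+$ be the free energy restricted to $K_+$, a set that does not depend on $a$. Put $R(a)=F_+(a)+2^{-1/2}\sum_ea_e$. The derivative of $H+2^{-1/2}\sum_ea_e$ with respect to $a_e$ is $2^{-1/2}-J_e\sin(\phi_e-a_e)$. For $\theta\in K_+$, $a\in\mathcal A$ and $\epsilon_0\le\epsilon$, its Euclidean norm over any $k$ squares is at most $C\sqrt\epsilon\,b\sqrt k$. The same Lipschitz bound therefore holds for $R$ on the convex set $\mathcal A$.

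The Euclidean projection $\Pi$ onto $\mathcal A$ acts square by square. It is a contraction and commutes with $a\to a^D$. As before, $R(\Pi a^D)-R(\Pi a)$ satisfies (9), now with $\lambda=C\sqrt\epsilon\,\sigma b$. Lemma 2 gives

$$|R(a^D)-R(a)|\le C\sqrt\epsilon\,\sigma b(\ln N)^{3/4}|\partial D|\quad\text{for all }D,\tag{15}$$

except with probability $Ce^{-c(\ln N)^{3/2}}$.

Now consider

$$G=\max_{D\neq\emptyset}\frac{-\sum_{e\in D}a_e}{\sqrt2\,\sigma b\,|\partial D|}.$$

By the mean central limit theorem [12], each sum $\sum_{e\in Q}a_e/(\sqrt2\sigma b)$ can be coupled to a standard Gaussian with expected absolute error at most $C/b$. Hence (8) gives $\mathbb EG\ge c(\ln N)^{3/4}-CN^2/b$, and $N^2\le b$. Moreover $G$ is a $C$-Lipschitz function of the $\eta_e$, because $\sqrt{|D|}\le|\partial D|/4$. Thus $G\ge c(\ln N)^{3/4}$, again except with probability $Ce^{-c(\ln N)^{3/2}}$.

For the maximizing $D$, and for $\epsilon$ small enough, (15) yields

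$$F_+(a)-F_+(a^D)=-\sqrt2\sum_{e\in D}a_e+R(a)-R(a^D)\ge c\sigma b(\ln L)^{3/4}|\partial D|.$$

On the other hand, reversing both $\theta$ and $a$ in $D$ changes the energy of only $b|\partial D|$ bonds, each by at most 4. Therefore

$$F(a)\le F(a^D)+4b|\partial D|\le F_+(a^D)+4b|\partial D|.$$

If $c\sigma(\ln L)^{3/4}\ge5$, it follows that $F_+(a)-F(a)\ge b$, that is, $P_T(K_+)\le e^{-b/T}$. The exceptional probabilities for $K_+$ and $K_-$ sum to less than $1/L$ for large $L$. ∎

We turn to displaced islands. Expanding (1) with the shifts (2), the term linear in the displacements is

$$-\frac\pi2\sum_iu_i\times I_i,\qquad I_i=\sum_{e\ni i}\hat e\,\sin\phi_e .$$

The orientations $\hat e$ alternate along every lattice line, so $I_i$ vanishes in both checkerboards. This cancellation is the reason for the longer scale.

Let $\bar w_i$ be the sum of $w_p$ over the four plaquettes at $i$. If all four are regular, (3) gives $|I_i|^2\le C\bar w_i$. Otherwise the same bound follows from $\bar w_i\ge w_0$. Thus $H=\text{const}+W+\sum_iv_i$, where $v_i$ depends only on $i$ and its neighbours, is covariant under vertical translations, and

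$$|v_i|\le C(\sigma\sqrt{\bar w_i}+\sigma^2),\qquad|\partial H/\partial u_i|\le C(\sqrt{\bar w_i}+\sigma).\tag{16}$$

*Proof of Theorem 2.* Take $\ell=\lfloor\min\{L^{1/4},\rho/\kappa^2\}\rfloor$, with $\rho>0$ small compared with $\delta$. For suitable $L_0,\epsilon_0,T_0$ we have $\ell\ge\ell_0$. Since $\ell T\ln(1/T)\le\rho$, the number $q$ in (14) is still arbitrarily small. It suffices to reprove (13) and (11).

Reversing $u$ does not reverse (2), so we use a translation instead, as in Dobrushin's argument for the antiferromagnet [13]. The unit vertical translate of $\theta^*$ is $-\theta^*$ plus a constant. Adding a constant to $\theta^*$, we may assume that $\theta^*_{i+\hat y}=-\theta^*_i$.

Let $S_D$ permute the sites of each maximal vertical run of $D$ cyclically upward by one step, and fix all other sites. Put $u^D=u\circ S_D$ and

$$\theta'_i=\tau_is_i\theta^*_i\quad(d_i\le2),\qquad\theta'_i=\theta^\sharp_{S_Di}\quad(d_i\ge2).$$

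The two formulas agree at $d_i=2$. Plaquettes with $d_p\le1$ have zero energy in $\theta'$. The others have the energies of distinct plaquettes of $\theta^\sharp$ with $d_p\ge1$. So (12) holds. Outside $V$, $\theta'=\theta\circ S_D$ is again a measure-preserving image of $\theta$.

For $d_i>\ell/2+1$ we have $v_i(\theta',u^D)=v_{S_Di}(\theta,u)$. This leaves at most $C\ell^2|\Gamma|$ unmatched terms in each configuration. In $\theta$, the plaquettes entering these terms belong to $\Gamma$ or its rim, so they carry energy at most $w(\Gamma)+8\delta\ell|\Gamma|\le73w(\Gamma)$. The same bound holds in $\theta'$, because $W(\theta')\le W(\theta)$ and the distant plaquettes keep their energies.

By (16), (5) and the Cauchy–Schwarz inequality, the unmatched terms total at most

$$C\left[(\sigma^2\ell/\delta)^{1/2}+\sigma^2\ell/\delta\right]w(\Gamma)\le w(\Gamma)/4 .$$

This proves (13), with $u$ in place of $a$.

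For (11) we first bound the Lipschitz constant of $F$. Let $X$ consist of the sites within distance 2 of a cell $B$, and condition on the phases outside $X$. By (16), the conditional energy exceeds its minimum by at least $\frac12\sum_{p\in X}w_p-C(\ell+\sigma^2\ell^2)$, as comparison with $\theta^*$ in $X$ shows.

The mean energy is at most the free energy, since the entropy relative to $d\theta_X$ is nonpositive. By (10), the free energy exceeds the minimum by at most $|X|T\ln(C/T)$. Hence, for every $u$ with $\max|u_i|\le C\sigma$,

$$\sum_{p\in X}\langle w_p\rangle\le C(\ell+\kappa^2\ell^2)\le C\ell,\qquad\sum_{i\in B}\Big|\frac{\partial F}{\partial u_i}\Big|^2\le C\ell .$$

The resulting Lipschitz bound passes to $T=0$ by taking the limit.

The permutations $S_D$ and $S_{D'}$ differ only in $D\triangle D'$ and at the tops of runs that are not common to both sets. Each such run contains or touches a cell of $D\triangle D'$. So $u^D$ and $u^{D'}$ agree outside at most $C|D\triangle D'|$ cells. Inside those cells they are two arrangements of the same independent, identically distributed variables.

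Conditionally on the other variables, $F(u^D)-F(u^{D'})$ therefore has mean zero. Gaussian concentration gives (9) with $\lambda=C\sigma\sqrt\ell$.

Lemma 2 with $z=c\delta\sqrt\ell/\sigma$ now gives (11), provided that $(\ln L)^{3/4}\le c\delta\sqrt\ell/\sigma$. If $\ell=\lfloor L^{1/4}\rfloor$, this holds for small $\sigma$. Otherwise it follows from $\ln L\le c_1(\sigma\kappa)^{-4/3}$. The rest of the proof of Theorem 1(a) applies unchanged. ∎

In summary, for the disorder studied in Refs. [4,5], the size $L_*$ at which uniform chiral order is lost satisfies $\ln L_*\asymp\sigma^{-4/3}$ at every sufficiently low temperature. This differs from all three forms fitted in Ref. [5]. Below this size Binder's cumulant stays close to its ordered value, so observing that value in small weakly disordered samples does not establish a transition.

For displaced islands with $T\ln(1/T)\le\sigma^2$, order persists at least up to $\exp(c\sigma^{-8/3})$. Independent shifts of the same strength destroy uniform order at a far smaller size, so they are not a faithful model of displaced islands at $f=1/2$.

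Our constants are not optimized, and we do not show that $T_0$ reaches the temperatures near $0.4J$ simulated in Ref. [4]. Theorem 1(b) establishes the loss of uniform order, not the vanishing of $M$. We prove no upper bound for displaced islands and make no claim about the helicity modulus.
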